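\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title[Maximal symmetry for distributions of arbitrary rank]{Canonical frames and maximal symmetry for distributions of arbitrary rank with nondegenerate cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
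\subjclass[2020]{58A30, 58A17, 17B66, 17B70}
\keywords{distributions, canonical frames, symmetries, Tanaka prolongation, Monge equations}

\begin{document}

\begin{abstract}
By results of Doubrov--Zelenko and Day--Zelenko, a bracket generating rank $2$ distribution with $5$-dimensional cube on a manifold of dimension $n>5$ has at most $2n-1$ symmetries, and the bound is attained by a single Monge equation. We extend this theorem to every rank $k$. Our hypothesis is a nondegeneracy condition on brackets of length three. For $k=2$ it says that the cube is $5$-dimensional, and for each $k$ it is generic when $n\geq (k^2+5k-4)/2$. Near a generic point, a distribution satisfying it has a canonical frame on a bundle of dimension at most $2n-2+(k-3)(k-4)/2$. The symmetry algebra has this dimension exactly for the Monge systems $z'=|y^{(m)}|^2$ and $z'=y^{(m)}\otimes y^{(m)}$ with $y\in\R^{k-1}$. We assume neither maximality of class nor constancy of the Tanaka symbol. We also show that any bracket generating distribution $D$ has fewer than $2(k+1)n$ symmetries at a generic point, unless it has a direction $Y$ with $[Y,[Y,D]]\subset D^2$.
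\end{abstract}
\maketitle

\section{Main results}

In this paper we find the sharp bound for the dimension of the symmetry algebra, together with all models attaining it, for a generic class of distributions of arbitrary rank.

Let $D\subset TM$ be a smooth bracket generating distribution of rank $k\geq2$ on an $n$-dimensional manifold. Put $D^1=D$ and $D^{i}=D^{i-1}+[D,D^{i-1}]$. The term $D^3$ is called the \emph{cube} of $D$. A property holds at a \emph{generic point} if it holds on an open dense subset of $M$. Near a generic point $q$ all $D^i$ have constant rank, and the Lie bracket turns
\[
\m(q)=\bigoplus_{i\geq1}\g_{-i},\qquad \g_{-i}=D^i(q)/D^{i-1}(q),
\]
into a graded nilpotent Lie algebra generated by $\g_{-1}=D(q)$. This is the \emph{Tanaka symbol} of $D$ at $q$. We call any such real Lie algebra a \emph{symbol} of rank $k$ and dimension $n$.

\begin{definition}\label{def}
A vector $X\in\g_{-1}$ is \emph{admissible} if the equation
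\begin{equation}\label{adm}
[Y,[Y,X]]=[X,[X,Z]],\qquad Y,Z\in\g_{-1},
\end{equation}
holds only when $Y,Z\in\R X$. A symbol has \emph{nondegenerate cube} if it contains an admissible vector. A distribution has nondegenerate cube if its symbol at a generic point does.
\end{definition}

For $k=2$ this means exactly that $\dim D^3=5$. For any $k$ it holds when $D^3$ has the largest dimension possible in rank $k$, which is of order $k^3/3$. It is much weaker than that: it can hold with $\dim D^3=3k-1$, and it holds for generic germs whenever $n\geq(k^2+5k-4)/2$ (see Section \ref{sec:symbols}). Set
\[
N(k,n)=2n-2+\frac{(k-3)(k-4)}2 .
\]

\begin{theorem}\label{main}
Let $D$ be a bracket generating distribution of rank $k\geq 2$ with nondegenerate cube on a manifold of dimension $n>5$, and let $q$ be a generic point.
\begin{enumerate}
\item There is a canonical frame for $D$ on a bundle of dimension at most $N(k,n)$ over a neighborhood of $q$. In particular, the algebra of infinitesimal symmetries of the germ of $D$ at $q$ has dimension at most $N(k,n)$.
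\item This algebra has dimension $N(k,n)$ if and only if the germ is equivalent, for some $m\geq2$, to the distribution of one of the Monge systems
\begin{align}
z'&=\sum_{a=1}^{k-1}\bigl(y_a^{(m)}\bigr)^2, & n&=(m+1)(k-1)+2,\label{M1}\\
z_{ab}'&=y_a^{(m)}y_b^{(m)}\quad(1\leq a\leq b\leq k-1), & n&=(m+1)(k-1)+1+\tbinom k2.\label{M2}
\end{align}
\end{enumerate}
\end{theorem}

For $k=2$ we have $N=2n-1$, and both systems reduce to $z'=(y^{(n-3)})^2$. This case is the theorem of Day and Zelenko \cite{DayZ}, who removed the assumption of maximal class from the earlier result of Doubrov and Zelenko \cite{DZ2}. The excluded case $n=5$ is Cartan's \cite{Cartan}, where the bound is $14$.

Much less was known in higher rank. For distributions of maximal class, Doubrov and Zelenko \cite{DZ3,DZJ} constructed canonical frames and bounded the symmetry algebra in terms of the Jacobi symbol. They also found rank $3$ distributions with $6$-dimensional square and $\mathrm{Fib}_{n-1}+n+2$ symmetries, where $\mathrm{Fib}_j$ is the $j$th Fibonacci number \cite{DZF}. Thus maximal growth of $D^2$ does not give even a polynomial bound. It does not give maximality of class either, as Day, Doubrov and Zelenko showed in their study of the case $(k,n)=(3,8)$ \cite{DDZ}. Linear bounds in arbitrary rank were known for special symbols: for free ones by Warhurst \cite{Warhurst}, and for those whose derivations act irreducibly on $\g_{-1}$ by Kruglikov \cite{Kr2}. To our knowledge, Theorem \ref{main} gives the first sharp bound that holds in every rank, for a generic class of distributions, and depends only on $k$ and $n$.

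The core of the paper is the following statement about the universal Tanaka prolongation $\g(\m)$ of a symbol $\m$ \cite{Tanaka}.

\begin{theorem}\label{core}
If $\m$ is a symbol of rank $k$ and dimension $n>5$ with nondegenerate cube, then $\dim\g(\m)\leq N(k,n)$. Equality holds exactly for the symbols of the systems \eqref{M1} and \eqref{M2}.
\end{theorem}

A classification of symbols is out of reach already in rank $2$, and the papers \cite{DZ2,DayZ} avoid it by passing to abnormal extremals. We avoid it in another way. We first degenerate $\m$ to a symbol with a second grading, keeping the cube nondegenerate and not decreasing the prolongation. We then show that the degree $j$ part of the radical of $\g(\m)$ has dimension at most $\dim\g_{-3-j}$ for all $j\geq1$. This inequality accounts for the coefficient $2$ in $N(k,n)$. Finally, the Levi factor contributes positive degrees only through $\mathfrak{sl}_2$ or $G_2$. The use of a graded Levi decomposition is standard in Tanaka theory (see, e.g., \cite{Kr2}). The degeneration along an admissible vector and the estimate for the radical are the new steps.

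\subsection{The Maximal Dimension for Arbitrary $n$}
The systems \eqref{M1} and \eqref{M2} exist for $n$ in two arithmetic progressions. For the remaining $n$ we obtain the maximum up to an additive constant depending on $k$, and exactly when $k=3$. Note that a nondegenerate cube requires $n\geq3k-1$.

\begin{cor}\label{alln}
Let $n\geq 3k-1$ and $n>5$. Among bracket generating distributions of rank $k$ with nondegenerate cube on $n$-dimensional manifolds, the largest dimension of the symmetry algebra at a generic point lies between $2n-2k+3$ and $N(k,n)$. For $k=3$ it equals $2n-2$ if $n$ is even and $2n-3$ if $n$ is odd.
\end{cor}

\subsection{Distributions with Degenerate Cube}
A linear bound survives under a weaker assumption. Adapting a term of Kostrikin \cite{Kostrikin}, we call a nonzero $Y\in\g_{-1}$ a \emph{sandwich} if $[Y,[Y,\g_{-1}]]=0$.

\begin{theorem}\label{linear}
Let $D$ be a bracket generating distribution of rank $k$ on an $n$-dimensional manifold, whose symbol at a generic point has no sandwich. Then near a generic point $D$ has a canonical frame on a bundle of dimension at most $2(k+1)n-k^2$. The same number bounds the dimension of the symmetry algebra.
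\end{theorem}

So, in a fixed rank, superlinear growth of the symmetry algebra, as in \cite{DZF}, requires a sandwich. We do not treat symbols with sandwiches. In particular, we do not settle the conjecture of \cite{DDZ} on the most symmetric rank $3$ distributions with $6$-dimensional square.

Section \ref{sec:symbols} collects the basic properties of our symbols and describes the models. Section \ref{sec:core} proves Theorem \ref{core}. In Section \ref{sec:frames} we construct the frames and prove the remaining statements.

\section{Symbols with nondegenerate cube}\label{sec:symbols}

Throughout, $V=\g_{-1}$ and $h=k-1$. With this notation
\begin{equation}\label{N}
N:=N(k,n)=2n-2h+1+\tbinom h2=2n-k+1+\tbinom{k-2}2 .
\end{equation}

\subsection{Admissible Vectors}
Write $V=\R X\oplus H$ with $X\neq0$. Replacing $Y$ by $Y+cX$ changes the left side of \eqref{adm} by $-c[X,[X,Y]]$. Hence $X$ is admissible if and only if \eqref{adm} has no nonzero solution $(Y,Z)\in H\times H$. Solutions can be rescaled to $(sY,s^2Z)$, so by compactness admissibility is an open condition on $X$ and on the bracket.

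If $X$ is admissible, then
\begin{equation}\label{nd}
[X,[X,Y]]\neq0\quad\text{and}\quad[Y,[Y,X]]\notin[X,[X,H]]\qquad\text{for all }0\neq Y\in H.
\end{equation}
It follows that $\m$ has no sandwich, that $\dim\g_{-2}\geq h$, and that $\dim\g_{-3}\geq h+1$.

In the free Lie algebra on $V$ every nonzero $X$ is admissible. The vectors $[Y,[Y,X]]-[X,[X,Z]]$ with $Y,Z\in H$ lie in an algebraic cone of dimension at most $2h$, and a generic subspace of codimension at least $2h$ meets this cone only at $0$. Thus a generic symbol with $\g_{-2}=\Lambda^2V$ and $\dim\g_{-3}\geq2h$ has nondegenerate cube. A generic germ has such a symbol when $n\geq k+\binom k2+2h=(k^2+5k-4)/2$.

\subsection{The Prolongation and Its Radical}\label{sub:rad}
The \emph{flat distribution} of $\m$ is the left-invariant distribution on $\exp\m$ defined by $V$. Give weight $i$ to the exponential coordinates on $\g_{-i}$. We use the following facts from \cite{Tanaka} about $\g=\g(\m)=\bigoplus_j\g_j$.
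\begin{itemize}
\item The space $\g_j$ is isomorphic to the space of polynomial vector fields of weight $j$ that preserve the flat distribution. The negative part of $\g$ is $\m$, and $\g_0\subset\gl(V)$ is the algebra of graded derivations of $\m$.
\item If $w\in\g_j$, $j\geq0$, and $[V,w]=0$, then $w=0$.
\item If no nonzero element of $\g_0$ vanishes on $\g_{\leq-2}$, then $\dim\g<\infty$. This is a special case of \cite[Corollary 2 of Theorem 11.1]{Tanaka}.
\end{itemize}
By the first fact, $\g_j$ is the kernel of a matrix depending polynomially on the structure constants of $\m$. So $\dim\g_j$ is upper semicontinuous in these constants.

Assume that $\m$ has no sandwich. If $A\in\g_0$ vanishes on $\g_{\leq-2}$, then $[AY,\g_{-2}]=0$ for all $Y\in V$, and so $AY=0$. Therefore $\g$ is finite-dimensional.

Let $\mathfrak r$ be the radical of $\g$ and put $\n=[\g,\mathfrak r]$. This is a nilpotent graded ideal. Since $\g_0$ contains the grading element, $\n_j=\mathfrak r_j$ for $j\neq0$. Define
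\[
\n^0=\g,\qquad \n^1=\n,\qquad \n^{i+1}=[\n,\n^i]\ \ (i\geq1),\qquad V_i=V\cap\n^i .
\]
The spaces $V=V_0\supset V_1\supset\cdots$ are $\g_0$-invariant and vanish for large $i$. An element $w\in\n_j$ with $j\geq0$ is determined by the multilinear map
\[
\varphi_w\colon V^{j+1}\to V,\qquad \varphi_w(A_1,\dots,A_{j+1})=\ad_{A_1}\cdots\ad_{A_{j+1}}w .
\]
Because each $\n^i$ is an ideal of $\g$, this map is triangular:
\begin{equation}\label{tri}
\text{if some argument of $\varphi_w$ lies in $V_i$, then the value lies in $V_{i+1}$.}
\end{equation}

\begin{lemma}\label{expand}
Let $w\in\n_j$ and $Z\in V$, and suppose that $\varphi_w$ vanishes whenever one of its arguments is $Z$. Let $t=\ad_{A_r}\cdots\ad_{A_1}Z$ with $A_s\in V$. Then
\begin{align}
(-1)^r[t,w]&=[Z,\varphi_w(A_1,\dots,A_r)] &&\text{if }r=j+1,\label{e1}\\
(-1)^r[t,w]&=[Z,[A_1,\varphi_w(A_2,\dots,A_r)]]-\sum_{s=1}^r[A_s,[Z,\varphi_w(A_1,\dots,\widehat{A_s},\dots,A_r)]] &&\text{if }r=j+2.\label{e2}
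\end{align}
\end{lemma}

\begin{proof}
Expanding the commutators gives
\[
\ad_t=\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}\Bigl(\prod_{s\in I}\ad_{A_s}\Bigr)\ad_Z\Bigl(\prod_{s\notin I}\ad_{A_s}\Bigr),
\]
where the indices decrease in the first product and increase in the second. A term kills $w$ if $\ad_Z$ is among its $j+1$ rightmost factors. This leaves $I=\varnothing$ when $r=j+1$, and $|I|\leq1$ when $r=j+2$.
\end{proof}

\subsection{The Monge Models}\label{sub:models}
Let $\cQ$ be a space of quadratic forms on $H=\R^h$ with no common real zero other than $0$, and let $Q_1,\dots,Q_c$ be a basis of $\cQ$. For $m\geq2$, the Monge system $z_b'=Q_b(y^{(m)})$ defines a distribution in the space with coordinates $x\in\R$, $u_0,\dots,u_m\in H$ and $z\in\R^c$. It is spanned by
\[
X=\partial_x+\sum_{i<m}u_{i+1}\cdot\partial_{u_i}+\sum_bQ_b(u_m)\partial_{z_b}
\]
and by the constant fields $Y\cdot\partial_{u_m}$, which we identify with $Y\in H$. Here $n=1+(m+1)h+c$.

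These fields generate a graded Lie algebra $\m(\cQ,m)$ of dimension $n$ whose basis is pointwise independent, so the distribution is flat. As a vector space,
\begin{equation}\label{model}
\m(\cQ,m)=\R X\oplus H\oplus\ad_XH\oplus\dots\oplus\ad_X^mH\oplus\cQ^* .
\end{equation}
Apart from the action of $\ad_X$, the only nonzero bracket is $[Y,[Z,X]]=2\sum_b Q_b(Y,Z)\partial_{z_b}$. Since $[X,[X,Z]]=Z\cdot\partial_{u_{m-2}}$, the vector $X$ is admissible.

The following vector fields in the variables $(x,y)$ lift to symmetries (compare \cite{AK} for $h=1$).
\begin{itemize}
\item The $2mh$ fields $p(x)\cdot\partial_y$, where $p$ is an $H$-valued polynomial of degree less than $2m$. They change $Q_b(y^{(m)})\,dx$ by $2Q_b(p^{(m)},y^{(m)})\,dx$, which is a total differential.
\item The three fields $\partial_x$, $2x\partial_x+(2m-1)y\cdot\partial_y$ and $x^2\partial_x+(2m-1)xy\cdot\partial_y$. The first two preserve $Q_b(y^{(m)})\,dx$. The third changes $y^{(m)}$ by $m^2y^{(m-1)}-xy^{(m)}$, and so changes $Q_b(y^{(m)})\,dx$ by $m^2\,dQ_b(y^{(m-1)})$.
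\item The linear fields on $H$ that preserve $\cQ$.
\end{itemize}
There are also the $c$ symmetries $\partial_{z_b}$. For \eqref{M1} the linear fields form $\mathfrak{co}(h)$, and for \eqref{M2} they form $\gl(h)$. In both cases their dimension is $c+\binom h2$. Thus for both systems
\begin{equation}\label{lower}
\dim\g\geq2mh+3+2c+\tbinom h2=N .
\end{equation}

\section{Proof of Theorem \ref{core}}\label{sec:core}

\subsection{Degeneration of the Symbol}
Call a symbol with nondegenerate cube \emph{saturated} if, for every admissible $X$, the algebra $\g_0$ contains a projection of $V$ onto $\R X$.

\begin{lemma}\label{degen}
If $\m$ has nondegenerate cube and is not saturated, then there is a saturated symbol $\m'$ of the same rank and dimension with $\dim\g(\m')>\dim\g(\m)$.
\end{lemma}

\begin{proof}
Let $X$ be an admissible vector such that $\g_0(\m)$ contains no projection onto $\R X$, and write $V=\R X\oplus H$. Let $F_p\subset\m$ be the span of the Lie monomials in $X$ and elements of $H$ that have at most $p$ entries from $H$. Then $[F_p,F_{p'}]\subset F_{p+p'}$. The associated graded algebra $\widetilde\m=\bigoplus_p F_p/F_{p-1}$ is a symbol whose components have the same dimensions as those of $\m$.

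We have $F_1\cap\g_{-3}=[X,[X,H]]$. By \eqref{nd}, for nonzero $Y,Z\in H$ the two sides of \eqref{adm} are nonzero in $\widetilde\m$, and they lie in the summands $p=2$ and $p=1$. So $X$ is admissible in $\widetilde\m$. Moreover, counting the entries equal to $X$ defines a derivation of $\widetilde\m$. Its restriction to $V$ is the projection $P$ onto $\R X$ along $H$.

Choose graded complements to $F_{p-1}$ in $F_p$, taking $H$ in degree $-1$, and let $a_\tau$ act on the $p$th complement by $\tau^p$. The brackets $a_\tau^{-1}[a_\tau\,\cdot\,,a_\tau\,\cdot\,]$ tend to that of $\widetilde\m$ as $\tau\to0$. Hence $\dim\g_j(\widetilde\m)\geq\dim\g_j(\m)$ for all $j$, and $\g_0(\widetilde\m)$ contains the subspace
\[
L=\lim_{\tau\to0}a_\tau^{-1}\g_0(\m)\,a_\tau\subset\gl(V).
\]

This conjugation multiplies $\Hom(\R X,H)$, $\gl(\R X)\oplus\gl(H)$ and $\Hom(H,\R X)$ by $\tau^{-1}$, $1$ and $\tau$, respectively. So $L$ is spanned by the lowest nonzero components of the elements of $\g_0(\m)$. If $P\in L$, then $P+A\in\g_0(\m)$ for some $A\in\Hom(H,\R X)$. But $P+A$ is a projection onto $\R X$, which contradicts the choice of $X$. Therefore $\dim\g_0(\widetilde\m)>\dim\g_0(\m)$. Since $\dim\g_0\leq k^2$, finitely many such steps lead to a saturated symbol.
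\end{proof}

It is therefore enough to prove Theorem \ref{core} for saturated symbols, since all others then satisfy the strict inequality. From now on $\m$ is saturated.

Let $i_0$ be the largest index with $V_{i_0}=V$. Admissible vectors form an open set, so we can fix an admissible $X\notin V_{i_0+1}$. Let $P\in\g_0$ be a projection onto $\R X$, and put $H=\ker P$. Since $PV_{i_0+1}\subset V_{i_0+1}\cap\R X=0$, we have $V_{i_0+1}\subset H$. By \eqref{tri},
\begin{equation}\label{inH}
\text{$\varphi_w$ takes values in $H$ for every $w\in\n_j$, $j\geq0$.}
\end{equation}
The eigenspaces of the derivation $P$ grade each $\g_{-i}$ by the number of entries from $H$. We call this number the \emph{$H$-degree}.

\subsection{The Radical}
The next proposition is the main step of the proof.

\begin{prop}\label{key}
For every $j\geq1$ there is a subspace $T_j\subset\g_{-3-j}$ with $\dim T_j=\dim\n_j$, such that $[t,\n_j]\neq0$ for every nonzero $t\in T_j$.
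\end{prop}

\begin{proof}
Take a basis of $V$ consisting of $X$ and a basis of $H$ adapted to the flag $V_{i_0+1}\supset V_{i_0+2}\supset\cdots$. Call its elements \emph{letters}, and consider words $\sigma=B_1\dots B_{j+1}$ of length $j+1$. Let $\ell(\sigma)$ be the largest $i$ such that some letter of $\sigma$ lies in $V_i$. Let $\nu(\sigma)$ be the number of consecutive letters $X$ at the beginning of $\sigma$. Order the words totally: first by $\ell$, then by $\nu$, and then arbitrarily. Put
\[
U_\sigma=\{\varphi_w(\sigma):\ w\in\n_j,\ \varphi_w(\sigma')=0\text{ for all }\sigma'>\sigma\}.
\]
Then $\dim\n_j=\sum_\sigma\dim U_\sigma$, and $U_\sigma\subset V_{\ell(\sigma)+1}\subset H$ by \eqref{tri}. For $Z\in U_\sigma$ define
\begin{equation}\label{test}
t_\sigma(Z)=\ad_{B_{j+1}}\cdots\ad_{B_1}\ad_XZ\in\g_{-3-j}.
\end{equation}

Let $\pr$ be the projection of $\g_{-3}$ onto its part of $H$-degree $2$. Suppose that $w\in\n_j$ and that $\varphi_w$ vanishes on all words larger than $\sigma$. We claim that, with $Y=\varphi_w(\sigma)$,
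\begin{equation}\label{diag}
(-1)^j\pr[t_\sigma(Z),w]=[Z,[X,Y]]-(\nu(\sigma)+1)[X,[Z,Y]] .
\end{equation}
Indeed, $Z$ is a combination of letters from $V_{\ell(\sigma)+1}$, and every word containing such a letter is larger than $\sigma$. So \eqref{e2} applies, with $A_1\dots A_{j+2}=X\sigma$. By \eqref{inH}, the terms of the sum with $A_s\in H$ have $H$-degree $3$ and are killed by $\pr$.

In the other terms, $\varphi_w$ is evaluated on the word $X\sigma$ with one letter $X$ deleted. Deleting one of the first $\nu(\sigma)+1$ letters gives $\sigma$. Deleting a later $X$ gives a rearrangement of $\sigma$ with a larger value of $\nu$, and $\varphi_w$ vanishes on it. This proves \eqref{diag}.

Now let $t=\sum_\sigma t_\sigma(Z_\sigma)$, where the $Z_\sigma\in U_\sigma$ are not all zero. Let $\sigma$ be the smallest word with $Z_\sigma\neq0$. Choose $w\in\n_j$ such that $\varphi_w(\sigma)=Z_\sigma$ and $\varphi_w$ vanishes on larger words. For $\sigma'>\sigma$, formula \eqref{diag} applies with $Y=0$ and gives $\pr[t_{\sigma'}(Z_{\sigma'}),w]=0$. For $\sigma$ itself it applies with $Y=Z=Z_\sigma$. By \eqref{nd},
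\[
\pr[t,w]=(-1)^j[Z_\sigma,[X,Z_\sigma]]\neq0 .
\]
So the map $\sum t_\sigma\colon\bigoplus U_\sigma\to\g_{-3-j}$ is injective, and its image is the required $T_j$.
\end{proof}

\subsection{The Levi Factor}
By Mostow's theorem \cite{Mostow}, a completely reducible group of automorphisms preserves some Levi subalgebra. So $\g$ has a Levi subalgebra $\s$ that is invariant under the grading element and under $\ad_P$. Then $V=\s_{-1}\oplus V_1$, and the negative part $\s_-\cong\m/(\m\cap\n)$ is generated by $\s_{-1}$. The Killing form shows that the positive part $\s_+$ has the same dimension as $\s_-$.

Set $\delta=\sum_{j\geq1}(\dim\g_{-3-j}-\dim\n_j)$. Then $\delta\geq0$ by Proposition \ref{key}, and
\begin{equation}\label{count}
\dim\g=2n-k-\dim\g_{-2}-\dim\g_{-3}+\dim\g_0+\dim\s_+-\delta .
\end{equation}

\begin{lemma}\label{levi}
One of the following holds:
\begin{enumerate}
\item[(a)] $V_1=V$ and $\s_+=0$;
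\item[(b)] $V_1=H$, $\s_{-1}=\R X$ and $\dim\s_+=1$;
\item[(c)] $H=\R Y\oplus V_1$ and $\s_{-1}=\langle X,Y\rangle$. The space $\s_{-1}$ lies in an ideal of $\s$ isomorphic to the split form of $G_2$, and $\s_{-1},\s_{-2},\s_{-3}$ have dimensions $2,1,2$. In this case $\dim\s_+=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V_1=V$, we are in case (a). Otherwise $i_0=0$ and $V_1\subset H$. Since $\s_{-1}$ is $P$-invariant, $\s_{-1}=\R X\oplus(H\cap\s)$. If $H\cap\s=0$, we are in case (b).

Suppose that $H\cap\s\neq0$. The two gradings of $\s$ are inner, so they come from elements of a maximal $\R$-diagonalizable subalgebra. For the corresponding restricted roots, $\R X$ is a root space, with root $\alpha$ say, and $H\cap\s$ is a sum of root spaces. Let $Y\in H\cap\s$ be any root vector, with root $\beta$. The two gradings show that $\alpha$ and $\beta$ are linearly independent. By \eqref{nd},
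\[
\alpha,\quad\beta,\quad\alpha+\beta,\quad2\alpha+\beta,\quad\alpha+2\beta
\]
are all roots. Five pairwise nonproportional roots in a plane occur only in a component of type $G_2$, and then $\alpha,\beta$ must be short roots at the angle $2\pi/3$. The real simple Lie algebras with restricted root system $G_2$ are the split and the complex ones (see \cite{Knapp}), and $\alpha$ has multiplicity one. So the ideal containing $X$ is the split form. It contains every such $Y$, and its only roots of degree $-1$ are $\alpha$ and $\beta$. This is case (c).
\end{proof}

\subsection{The Degree Zero Part}
For a subspace $H'\subset H$, let $\cQ(H')$ be the space of quadratic forms $Y\mapsto\lambda([Y,[Y,X]])$ on $H'$, where $\lambda\in\g_{-3}^*$. Its dimension $c(H')$ is that of the span of the vectors $[Y,[Y,X]]$, $Y\in H'$. By \eqref{nd}, these forms have no common zero other than $0$.

\begin{lemma}\label{quad}
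Let $H'\subset H$ have dimension $h'\geq1$, and let $\fl\subset\gl(H')$ be a subalgebra preserving $\cQ(H')$. Then $\dim\fl\leq c(H')+\binom{h'}2$. If equality holds, then $\fl$ acts irreducibly on $H'$, and $\cQ(H')$ either is spanned by one definite form or consists of all quadratic forms.
\end{lemma}

\begin{proof}
A form $S\in\cQ(H')$ of maximal rank is nondegenerate. Otherwise, take $0\neq Y\in\ker S$ and $S'\in\cQ(H')$ with $S'(Y)\neq0$. Then $S+\varepsilon S'$ has larger rank for small $\varepsilon\neq0$. The map $\fl\to\cQ(H')$, $A\mapsto A\cdot S$, has kernel in $\mathfrak{so}(S)$, which gives the bound.

In case of equality, $\mathfrak{so}(S)\subset\fl$. The module $S^2H'^*/\R S$ of $\mathfrak{so}(S)$ is zero or irreducible, unless $h'=2$ and $S=y_1y_2$ in suitable coordinates. In that exceptional case $\cQ(H')$ is spanned by monomials, and it contains $y_1^2$ and $y_2^2$ because its forms have no common zero. So in all cases either $\cQ(H')=S^2H'^*$ and $\fl=\gl(H')$, or $\cQ(H')=\R S$. In the latter case $S$ is definite and $\fl=\mathfrak{co}(S)$.
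\end{proof}

Every element of $\g_0$ that kills $X$ and preserves $H'$ also preserves $\cQ(H')$. We now estimate \eqref{count} in each case of Lemma \ref{levi}.

\begin{lemma}\label{caseC}
In case {\rm(c)}, $\dim\g<N$.
\end{lemma}

\begin{proof}
Put $h'=\dim V_1=k-2$ and $c'=c(V_1)$. If $h'=0$, then $\m=\s_-$ and $n=5$, which is excluded. So $h'\geq1$ and $c'\geq1$.

The roots $\pm(\alpha-\beta)$ define a subalgebra $\mathfrak{sl}_2\subset\g_0$, for which $\s_{-1}$ is the standard module with highest vector $X$. Its root vectors change the $H$-degree and preserve $V_1\subset H$, so it acts trivially on $V_1$. Therefore $\n$ contains the following spaces of highest vectors:
\begin{itemize}
\item $[X,V_1]$, of weight $1$ and dimension $h'$;
\item $[X,[X,V_1]]$, of weight $2$ and dimension $h'$;
\item the span of all $[Z,[Z,X]]$ with $Z\in V_1$, of weight $1$ and dimension $c'$.
\end{itemize}
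Adding $\s_{-2}$ and $\s_{-3}$, we get
\[
\dim\g_{-2}\geq1+2h',\qquad\dim\g_{-3}\geq2+3h'+2c'.
\]

The kernel of $\g_0\to\gl(V/V_1)$ is an $\mathfrak{sl}_2$-submodule of $\Hom(\s_{-1},V_1)\oplus\gl(V_1)$. The two summands have no common irreducible constituent, so the kernel is the sum of its intersections with them. Lemma \ref{quad} applies to the second intersection and gives $\dim\g_0\leq4+2h'+c'+\binom{h'}2$. By \eqref{count} and \eqref{N},
\[
\dim\g\leq N+5-3h'-c'-\delta .
\]
This proves the lemma if $h'\geq2$.

Let $h'=1$ and $V_1=\R Z$. It suffices to show that $\delta\geq5$. Choose $i\geq1$ with $V_i=\R Z$ and $V_{i+1}=0$. Let $K\subset\m$ be the span of the Lie monomials in $X,Y,Z$ that contain $Z$ at least twice.

Take $t\in K\cap\g_{-3-j}$ and $w\in\n_j$ with $j\geq1$. Expanding $\ad_t$ writes $[t,w]$ as a combination of terms $[A_1,[A_2,\varphi_w(A_3,\dots,A_{j+3})]]$ in which at least two of the $A_s$ equal $Z$. By \eqref{tri}, such a term vanishes unless $A_1=A_2=Z$. In that case it vanishes too, since $\varphi_w$ takes values in $\R Z$. Hence $K\cap T_j=0$, and $\delta\geq\dim(K\cap\g_{\leq-4})$.

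The plane $W=[Z,[Z,\s_{-1}]]\subset K$ is invariant under $\s_0$. For $A\in\s_{-1}$ and $u\in\s_1$ we have
\[
[[Z,[Z,A]],u]=(\ad_Z^2\ad_A-2\ad_Z\ad_A\ad_Z+\ad_A\ad_Z^2)u=0,
\]
because $\ad_Z\ad_Au$ and $\ad_A\ad_Zu$ lie in $V_1=\R Z$, while $\ad_Z^2u\in V_{i+1}=0$. So $\s_+$ kills $W$, and the $\s_-$-module generated by $W$ is a nontrivial $G_2$-module contained in $K$. It has dimension at least $7$, and it lies in $W\oplus\g_{\leq-4}$. Thus $\delta\geq5$.
\end{proof}

In cases (a) and (b) we decompose $\g_0$ under $\ad_P$:
\[
\g_0=\bigl(\g_0\cap\Hom(\R X,H)\bigr)\oplus\R P\oplus\fl\oplus\bigl(\g_0\cap\Hom(H,\R X)\bigr),\qquad\fl=\g_0\cap\gl(H).
\]
Let $r\leq h$ be the dimension of the last summand. Put $c=c(H)$, $d=\dim[H,H]$ and $e=\dim[H,[H,H]]$. Lemma \ref{quad}, the grading by $H$-degree and \eqref{nd} give
\begin{equation}\label{three}
\dim\g_0\leq h+1+c+\tbinom h2+r,\qquad\dim\g_{-2}=h+d,\qquad\dim\g_{-3}\geq h+c+e .
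\end{equation}
Substituting into \eqref{count}, we obtain
\begin{equation}\label{ab}
\dim\g\leq N-1+\dim\s_++r-d-e-\delta .
\end{equation}

\begin{lemma}\label{caseA}
In case {\rm(a)}, $\dim\g<N$.
\end{lemma}

\begin{proof}
Here $\s_+=0$, so by \eqref{ab} we may assume $r\geq1$. Choose $A\in\g_0\cap\Hom(H,\R X)$ and $Y\in H$ with $AY=X$. For $Z\in H\cap\ker A$,
\[
A[Y,Z]=[X,Z],\qquad A^2[Y,[Y,Z]]=2[X,[X,Z]] .
\]
If $h\geq2$, this gives $d\geq h-1$ and $e\geq1$. Then $r\leq d+e$, and we are done.

If $h=1$, then \eqref{ab} gives $\dim\g\leq N$, and equality requires $\delta=0$ and $\dim\g_0=4$. Then $\g_0=\gl(V)$, so $V_{i_0+1}=0$. By \eqref{tri}, $\n_j=0$ for all $j\geq1$. Now $\delta=0$ forces $\g_{\leq-4}=0$ and $n=5$, which is excluded.
\end{proof}

\subsection{The Case of Equality}
It remains to treat case (b). Here $H=V_1$ is $\g_0$-invariant, so $r=0$, and \eqref{ab} gives $\dim\g\leq N$. This proves the inequality of Theorem \ref{core}.

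Suppose that $\dim\g=N$. Then $[H,H]=0$, $\delta=0$, and all estimates in \eqref{three} are equalities. By Lemma \ref{quad}, $\fl$ acts irreducibly on $H$, and $\cQ=\cQ(H)$ is spanned by a definite form or equals $S^2H^*$.

By irreducibility, each $V_i$ with $i\geq1$ is $H$ or $0$. So by \eqref{tri}, for $w\in\n_j$ the map $\varphi_w$ vanishes on every word except $\sigma=X\dots X$. The space $U_\sigma=\ad_X^{j+1}\n_j$ is $\fl$-invariant, hence equal to $H$ or $0$. Since $\delta=0$, we have $\g_{-3-j}=T_j$. By \eqref{test}, this space is either zero or the isomorphic image of $H$ under $\ad_X^{j+2}$. In the remaining degrees,
\[
\g_{-2}=\ad_XH,\qquad\g_{-3}=\ad_X^2H\oplus\cQ^* .
\]

Thus $\m$ has the form \eqref{model} for some $m\geq2$, and its part of $H$-degree at least $2$ is $\cQ^*\subset\g_{-3}$. Apart from the action of $\ad_X$, the only bracket that can be nonzero is therefore $[Y,[Z,X]]$ with $Y,Z\in H$. It is symmetric because $[H,H]=0$, so it is determined by $\cQ$. Hence $\m\cong\m(\cQ,m)$, which is the symbol of \eqref{M1} or \eqref{M2}. Conversely, these symbols attain the bound by \eqref{lower}. This proves Theorem \ref{core}. \qed

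\section{Proof of Theorems \ref{main} and \ref{linear}}\label{sec:frames}

\subsection{Symbols without Sandwiches}

\begin{prop}\label{lin}
If a symbol $\m$ of rank $k$ and dimension $n$ has no sandwich, then $\dim\g(\m)\leq2(k+1)n-k^2$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sub:rad}. Choose $\mu_1,\dots,\mu_k\in\g_{-2}^*$ and $\lambda_1,\dots,\lambda_k\in\g_{-3}^*$ such that, for every $i$ and every $Y\in V$,
\begin{itemize}
\item if all $\mu_s$ vanish on $[V_i,Y]$, then $[V_i,Y]=0$;
\item if all $\lambda_s$ vanish on $[V_i,[V,Y]]$, then $[V_i,[V,Y]]=0$.
\end{itemize}
For a single $i$ we can pick the functionals one at a time, each cutting down the subspace of those $Y$ that satisfy the premise. Suitable tuples form a Zariski open set, so some tuple serves all $i$.

Let $j\geq1$ and $0\neq w\in\n_j$. Suppose that all $\mu_s$ vanish on $[\g_{-2-j},w]$ and all $\lambda_s$ vanish on $[\g_{-3-j},w]$. Let $U\neq0$ be the span of the values of $\varphi_w$, and let $i$ be the largest index with $U\cap V_i\neq0$. By \eqref{tri}, $\varphi_w$ vanishes whenever an argument lies in $V_i$. Then \eqref{e1} gives $[V_i,U]=0$, and after that \eqref{e2} gives $[V_i,[V,U]]=0$. So any nonzero element of $U\cap V_i$ is a sandwich, a contradiction.

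Hence $\dim\n_j\leq k(\dim\g_{-2-j}+\dim\g_{-3-j})$, and the positive part of $\mathfrak r$ has dimension at most $2k(n-k)$. The positive part of the semisimple algebra $\g/\mathfrak r$ has dimension at most $n$. Therefore $\dim\g\leq n+k^2+n+2k(n-k)$.
\end{proof}

\subsection{The Canonical Frame}
For a constant symbol, the next proposition is Tanaka's theorem \cite{Tanaka}. For a varying symbol, the bound on symmetries is due to Kruglikov \cite{Kr1}, and frames were constructed in related settings in \cite{HH,DZP}. We include a proof, using normal forms in the manner of Chern and Moser \cite{CM}.

By a bundle we mean a fibered manifold. As usual, a frame is \emph{canonical} if, once normalizations depending only on the symbols are fixed, local equivalences of distributions lift to maps preserving the frames, and local maps preserving the frames descend to equivalences.

\begin{prop}\label{frame}
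Suppose that the symbol of $D$ at a generic point has no sandwich. Then over a neighborhood of a generic point $q_0$ there is a bundle $\cP$ of dimension $\dim\g(\m(q_0))$ with a canonical frame. The symmetry algebra of the germ at $q_0$ has dimension at most $\dim\cP$. If equality holds, the germ is equivalent to the flat distribution of $\m(q_0)$.
\end{prop}

\begin{proof}
Work on an open set where the ranks of all $D^i$ are constant, and grade $\R^n$ accordingly. The brackets that make $\R^n$ a symbol without sandwiches form a semialgebraic set. The group $G$ of graded linear automorphisms acts on this set. By Proposition \ref{lin}, it splits into finitely many $G$-invariant submanifolds on each of which all $\dim\g_j$ are constant. Near a generic point $q_0$, the symbols of $D$ lie in one of them.

In that submanifold the $G$-orbits have constant dimension. Fix a small transversal $\Sigma$ to the orbits through a bracket representing $\m(q_0)$. Write $\m_b$ for the symbol with bracket $b\in\Sigma$, and put $\g(b)=\g(\m_b)$. The triples $(q,b,\iota)$, where $\iota\colon\m_b\to\m(q)$ is a graded isomorphism, form a bundle $\cP_0$ over a neighborhood of $q_0$. Its fibers have dimension $\dim\g_0$, and $b$ is locally constant on them.

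\emph{Normal charts.} Formal functions at $q$ are filtered by their order of vanishing with respect to differentiation along $D$. The associated graded algebra is the algebra of polynomials on $\exp\m(q)$. Call a formal chart $\psi\colon(\R^n,0)\to(M,q)$ \emph{adapted} to $(q,b,\iota)$ if it carries this filtration to the filtration by weight and induces $\iota$. The exponential coordinates of a local frame representing $\iota$ give such a chart (see \cite{Bellaiche,Jean}). Any other one is obtained from it by composing with a unique product $\exp\chi_1\circ\exp\chi_2\circ\cdots$, where $\chi_j$ is a polynomial vector field of weight $j$.

In an adapted chart, $D$ is spanned by fields $\partial_a+\sum_{i>k}f_a^i\partial_i$, $1\leq a\leq k$. We have $f=f_0+f_1+\cdots$, where $f_0$ describes the flat distribution of $\m_b$ and $f_j$ has weight $j$ relative to $f_0$. Let $L_b\chi$ be the infinitesimal change of $f_0$ under a vector field $\chi$. The operator $L_b$ preserves weights, and its kernel is $\g(b)$. Composing $\psi$ with $\exp\chi_j$ adds $L_b\chi_j$ to $f_j$ and does not change the lower terms.

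Declare the monomials orthonormal, and call $\psi$ \emph{normal} if $f_j\perp\operatorname{im}L_b$ for all $j\geq1$. At the $j$th step this condition can be achieved, and it determines $\chi_j$ modulo $\g_j(b)$. So the normal charts form a finite tower of affine bundles $\cP\to\cP_0$, with $\dim\cP=\dim\g(b)$.

\emph{The frame.} Let $0\neq v\in T_\psi\cP$. The derivative of the chart along $v$, pulled back by $\psi$, is a nonzero formal vector field $\chi(v)$. The derivative of $f$ along $v$ is the infinitesimal change of $f$ under $\chi(v)$. So if $\chi_j$ is the lowest nonzero component of $\chi(v)$, then $L_b\chi_j$ is the derivative of $f_j$ along $v$.

We claim that $L_b\chi_j=0$. For $j<0$ this holds because $f_j=0$ on $\cP$. If $j\geq0$, then $\chi(v)$ vanishes at the origin, so $v$ is vertical and $db(v)=0$. The derivative of $f_j$ is then zero if $j=0$, and orthogonal to $\operatorname{im}L_b$ if $j\geq1$. This proves the claim.

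Let $\omega(v)$ be the orthogonal projection of $\chi(v)$ onto $\g(b)$. By the claim it has the same lowest component as $\chi(v)$. So $\omega$ is injective, and hence is an isomorphism $T_\psi\cP\to\g(b)$. A graded basis of $\g(b)$, chosen smoothly in $b$, turns $\omega$ into a frame.

An equivalence $F$ lifts by $\psi\mapsto F\circ\psi$, and the lift preserves the frame. Conversely, nonzero elements of $\g_j(b)$ with $j<0$ do not vanish at the origin. Hence $\omega^{-1}(\g_{\geq0})$ is the vertical distribution and $\omega^{-1}(\g_{\geq-1})$ is the preimage of $D$. A local map preserving the frames therefore descends to an equivalence.

\emph{Symmetries.} A germ of a vector field preserving a frame is determined by its value at one point. So the symmetry algebra $\mathfrak a$ at $q_0$ has dimension at most $\dim\cP$. Suppose that equality holds, and filter $\mathfrak a$ by the weight of the Taylor series in a normal chart at $q_0$. These series are exactly the fields $\chi(v)$, so the associated graded algebra is $\g(b)$.

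In particular, some element of $\mathfrak a$ has the weighted Euler field as its lowest component. The eigenspaces of its adjoint action split the filtration, which gives $\mathfrak a\cong\g(b)$. The negative part, isomorphic to $\m_b$, acts locally simply transitively near $q_0$, and its component of degree $-1$ spans $D(q_0)$. Hence the germ of $D$ is flat.
\end{proof}

Theorem \ref{linear} follows from Propositions \ref{lin} and \ref{frame}. Theorem \ref{main} follows from Theorem \ref{core}, Proposition \ref{frame} and the description of the flat models in Section \ref{sub:models}.

\begin{proof}[Proof of Corollary \ref{alln}]
Consider the equation
\[
z'=\sum_{a=1}^h\bigl(y_a^{(m_a)}\bigr)^2,\qquad m_a\geq2 .
\]
As in Section \ref{sub:models}, its distribution is flat and has nondegenerate cube. The dimension $n=2+\sum_a(m_a+1)$ takes every value $n\geq3k-1$. The computation of that section gives $2\sum_a m_a$ polynomial translations of the $y_a$, the field $\partial_z$, the common scaling of the $y_a$, and a copy of $\mathfrak{sl}_2$ containing $x^2\partial_x+\sum_a(2m_a-1)xy_a\partial_{y_a}$. These are $2n-2k+3$ independent symmetries.

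For $k=3$ this number is $2n-3$, while $N=2n-2$. The systems \eqref{M1} and \eqref{M2} then have even dimension, and \eqref{M1} realizes every even $n\geq8$. The result follows from Theorem \ref{main}.
\end{proof}

\end{document}
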